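# From Hilbert's Tenth Problem to all Knots and Links

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that no algorithm decides whether a template in $S^3$ is universal, or whether it carries one prescribed knot, even the unknot. To a Diophantine equation we attach a template with a single branch line which carries all knots and links if the equation is solvable, and only satellite knots if it is not. The same method gives one template whose set of knot types is not recursive.

We show that there is no algorithmic answer to the question of which knots occur in a hyperbolic set of a three-dimensional flow. Call a knot a *satellite of $J$* if it lies in a solid torus with core $J$, but in no ball in that solid torus.

**Main Theorem:** *There is an algorithm which, given an integer polynomial $p$ and a nontrivial knot $J$, constructs a template $\mathcal T\subset S^3$ with a single branch line such that:*

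1. *if $p$ has a zero in positive integers, then $\mathcal T$ carries every knot and link;*
2. *otherwise, every closed orbit of $\mathcal T$ is a satellite of $J$.*

**Corollary:** *No algorithm decides whether a template carries all links, or whether it carries all knots. For each fixed nonempty link $L$, no algorithm decides whether a template carries $L$.*

One may also fix the template and vary the knot. In §6 we construct a template for which no algorithm decides whether a given knot is a closed orbit.

Birman and Williams [2] showed that the closed orbits of a hyperbolic set are captured, with their knotting and linking, by a template. Ghrist [6] discovered templates carrying all links. Sufficient conditions for this property appear in [6, 7, 8], and Collins [3] studies it by means of trellises. Restrictions are known for special classes, such as positive templates [16] and Lorenz-like templates; see [4] for recent work. Ghrist and Young [9] found universal templates with one branch line in a Shil'nikov saddle-node bifurcation, and pointed to the general problem of determining when a template is universal. Etnyre and Ghrist [5] recorded that no computable criterion was known. The Corollary says that none exists.

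The mechanism is a pigeonhole principle. A half twist in a strip traversed $m$ times can be undone by shuffling the $m$ strands, but only if each strand gets its own pile. We arrange that the number of available piles is governed by how often the orbit winds about other parts of the template. An orbit can then be unknotted only if its winding numbers satisfy prescribed polynomial inequalities.

Several ingredients have precedents. Braiding strands by sending them different numbers of times around a loop is Ghrist's idea [6]. Our piles multiply as those of riffle shuffles do [1]. Linking numbers between lifts of a curve are a classical tool; see [10]. The search for undecidability was suggested by the theorem of Lohrey and Steinberg on rational subsets of graph groups [11]. That theorem concerns homotopy rather than isotopy, and we do not use it.

## 1 Introduction

A *template* is a compact branched surface with boundary, equipped with an expansive semiflow. It *carries* a link if some union of closed orbits has that link type, and it is *universal* if it carries every link. As input to an algorithm, a template is given piecewise linearly.

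We describe templates by diagrams. Let $\Sigma$ be a compact oriented surface with boundary, and let $N=\Sigma\times[-1,1]$.

**Definition 1.1** A *diagram* is a finite directed graph, generically immersed in $\Sigma$, with over and under specified at double points. Its vertices are *splits* (one edge in, two out), *merges* (two in, one out), and a *start* and a *finish* on $\partial\Sigma$. At each merge one incoming edge is designated as *upper*. Edges may be marked with half twists.

Thicken the edges to horizontal strips in $N$. At a split the strip divides lengthwise. At a merge the upper strip is laid on the other along a branch line. If every directed cycle contains a split, then joining the finish to the start by one more strip produces a template.

An *arc* is an orbit segment from the start to the finish. Every directed path from start to finish is the itinerary of an arc, and the arcs with that itinerary fill an embedded *ribbon*. A *strand* is one passage of an arc along an edge. Projections of arcs to $\Sigma$ obey two rules.

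**D1** Two strands keep their left-to-right order while they run together, except at half twists. The order can be read at the first split where they part.

**D2** Crossings occur only at double points, half twists and merges. Two strands from different incoming edges cross once at a merge if their order changes there, and otherwise not at all. The strand from the upper edge passes over.

A crossing is positive when the overstrand moves from left to right.

Let $\Lambda_k$ be the diagram in a rectangle in which one edge splits, the right branch receives $k$ half twists, and the branches merge with the left one upper. Closing it up along an unknotted, untwisted annulus gives the Lorenz-like template $\mathcal L(0,k)$. We use three known theorems.

**Theorem 1.2 (Ghrist [6, 7])** *The template $\mathcal L(0,k)$ is universal for $k<0$.*

**Theorem 1.3 (Davis, Putnam, Robinson, Matiyasevich [12])** *Every recursively enumerable set of positive integers has the form $\{a: p(a,x)=0\text{ for some tuple }x\text{ of positive integers}\}$, where $p$ is an integer polynomial. In particular, solvability in positive integers is undecidable.*

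**Theorem 1.4 (Myers [13])** *In a compact connected orientable 3-manifold with no spherical boundary component, every properly embedded arc is homotopic rel endpoints to one whose exterior has incompressible boundary.*

## 2 Circuits and their Diagrams

### 2.1 Circuits

**Definition 2.1** A *circuit* consists of a finite set of *registers*, two partially defined maps on this set, *parent* and *successor*, neither having a cycle, and a finite list of *gates* $(i,\delta;j,\epsilon)$. Here $i,j$ are registers and $\delta,\epsilon\in\{0,1\}$. Every register must occur as the $j$ of some gate.

Given positive integers $n=(n_i)$, let $P_i$ be the product of the $n_h$ over the iterated parents $h$ of $i$. Let $Q_j$ be the product over the iterated successors of $j$. Empty products equal $1$. We call $n$ a *solution* if
$$P_i\,(n_i-\delta)\ \le\ (n_j-\epsilon)\,Q_j \tag{1}$$
for every gate, and we write $t(n)$ for the sum of the left sides.

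The circuit is *tight* if every solution gives equality in (1) at every gate, and every register is the $i$ of some gate with $\delta=0$.

**Lemma 2.2** *From a finite system of polynomial equations one can compute a tight circuit whose solutions correspond bijectively to the solutions of the system in positive integers. Each variable is a register, and the value of each register is a polynomial in the variables.*

*Proof:* By naming subexpressions, reduce to equations $z=xy$, $z=x+y$ and $x=1$. The last is equivalent to $x=xx$. By an identity of J. Robinson [14], $z=x+y$ is equivalent to
$$(xz+1)(yz+1)=z^2(xy+1)+1 .$$
So only equations $y=x+1$ and $z=xy$ are needed.

Give each variable $x$ a register with no parent or successor, and a gate expressing $x\le x$. For $y=x+1$, use gates expressing $x\le y-1$ and $y-1\le x$. For $z=xy$, add a register $x'$ with successor $y$, a register $y'$ with parent $x$, and gates expressing
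$$y\le y',\qquad xy'\le z,\qquad z\le x'y,\qquad x'\le x .$$
These give $xy\le xy'\le z\le x'y\le xy$, so all four are equalities. □

### 2.2 The diagram of a circuit

Each register is drawn in an annulus $(\mathbb R/\mathbb Z)\times[0,4]$ with coordinates $(\theta,\rho)$, where $\theta$ increases to the east and $\rho$ to the north. The annulus contains three directed circles:
$$R=\{\rho=1\}\ \text{(westward)},\qquad X=\{\rho=2\}\ \text{(eastward)},\qquad Y=\{\rho=3\}\ \text{(westward)}.$$
The other edges are listed below. They always join a circle from the south and leave it to the north.

- A *rung* runs from $R$ to $X$ at $\theta=0.2$, and another from $X$ to $Y$ at $\theta=0.7$.
- There is one *drive port* on $\rho=0$. Its *entry* runs north along $\theta=0.5$ and joins $R$. Its *exit* leaves $X$ at $\theta=0.5$, turns around at $\rho=2.5$, and runs south just beside $\theta=0.5$, passing **under** $X$ and $R$.
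- There are *call ports* on $\rho=4$, at distinct angles $\phi$. A call port has *type* $\epsilon=1$ if $0<\phi<0.2$, and type $\epsilon=0$ if $0.2<\phi<0.5$. Its entry runs south just beside $\theta=\phi$, passing **over** $Y$ and $X$, turns around at $\rho=1.5$, and joins $X$ at $\theta=\phi$. Its exit leaves $Y$ at $\theta=\phi$ and runs north.

At merges on $X$ and $Y$ the joining edge is upper. At the merge on $R$ the circle is upper. Hence **every crossing at a merge on $R$ or $X$ is negative.**

There is also a *root*. This is a rectangle containing one edge, from the start on its west side to the finish on its east side.

To *splice* a port at a point of an edge, called the *site*, cut the edge there and lead the two ends side by side to the boundary. From the root edge they go north, and from $R$ they go south. From the rung joining $X$ to $Y$ they go to $\theta=0.8$ and then north, passing over $Y$. Attach a band from this place to the port, respecting orientations. Along the band, join the upstream end to the entry and the exit to the downstream end. The side meant by "just beside" is chosen so that these two edges do not cross.

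Make the following splices, at distinct sites.

**S1** Splice the drive port of $i$ on the root edge if $i$ has no parent. Otherwise splice it on the circle $R$ of its parent, with $0.2<\theta<0.5$.

**S2** If $j$ has a successor, splice a new type $0$ call port of the successor on the rung from $X$ to $Y$ in $j$.

**S3** For each gate $(i,\delta;j,\epsilon)$, splice a new type $\epsilon$ call port of $j$ on the circle $R$ of $i$. Take $0.2<\theta<0.5$ if $\delta=0$, and $0.5<\theta<1$ if $\delta=1$. Put a negative half twist on $R$ immediately after the site.

The result is a diagram $\Gamma$ on a connected surface $\Sigma$. We call the root and the annuli the *pieces* of $\Sigma$.

### 2.3 Balanced arcs

Let $\sigma\subset\partial\Sigma$ run from the finish to the start around the south of the root. An arc $\alpha$ is *balanced* if $\alpha\cup\sigma$ is null-homotopic in $N$. The universal cover $\tilde\Sigma$ is a tree of lifted pieces joined by lifted bands.

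**Lemma 2.3** *No closed directed path of positive length in $\Gamma$ is null-homotopic. A lift of a balanced arc uses no edge twice. If it crosses a lifted band, it does so exactly twice, first from the site to the port.*

*Proof:* We claim that no directed path in $\tilde\Sigma$ crosses a band from port to site and later crosses it back. Take a shortest such path. Whenever it leaves the piece containing the site through another band, it must return through that band. By minimality it leaves at a site.

Deleting these excursions gives a directed cycle in the lift of one piece, with its splices undone. But the root has no cycles, and the cycles of a register are powers of $R$, $X$ or $Y$, which lift to lines. This proves the claim.

A closed directed path in $\tilde\Sigma$ would either stay in one piece or contradict the claim. The other assertions follow. □

Thus a balanced arc leaves each lifted annulus by the port through which it entered. Apart from excursions at sites, its visit is of one of two kinds.

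- A *drive* with $n\ge1$ *laps* runs west along $R$ and back along $X$. On both circles it covers an integer translate of the $\theta$-interval $[0.2,\ n-0.5]$.
- A *call* with $x\ge1$ *laps* runs east along $X$ and back along $Y$. On both circles it covers an integer translate of $[\phi,\ x-0.3]$.

A drive with $n$ laps in $i$ passes the site of each child $n$ times, and the site of a gate $(i,\delta;j,\epsilon)$ exactly $n-\delta$ times.

A call in $j$ contains one call in each iterated successor of $j$. The sequence of all these lap numbers, beginning with its own, is its *label*. On $X$ the call with fewer laps leaves first, to the left. So D1 gives:

**D3** The strands entering a call port are ordered from left to right by lexicographically increasing label.

A *family* is a nonempty finite set of disjoint balanced arcs. It is *within budget* if, in each register, no drive interval lies inside an integer translate of a call interval. By the formulas above, this means
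$$x\le n-\epsilon \tag{2}$$
for every call with $x$ laps through a port of type $\epsilon$, and every drive with $n$ laps in the same register.

**Definition 2.4** Lift all the arcs of a family $\mathcal A$ from one lift of the root, obtaining $\tilde{\mathcal A}$. For $1\ne g\in\pi_1(N)$, let $\lambda(g)$ be the sum of the signs of the crossings between $\tilde{\mathcal A}$ and $g\tilde{\mathcal A}$. The family is *unlinked* if all the $\lambda(g)$ vanish.

When the arcs are closed up by $\sigma$, the number $\lambda(g)$ is twice a linking number in the universal cover of $N$. It is therefore an isotopy invariant.

## 3 Shuffles and Linking

Recall that a *positive permutation braid* is a positive braid in which any two strands cross at most once.

**Lemma 3.1** *A family within budget can be isotoped in $N$, together with its ribbons and rel endpoints, so that all calls disappear and the drives are unchanged. At the site of each gate there remains a positive permutation braid, in which strands with equal labels do not cross.*

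We call the result the *reduced diagram*.

*Proof:* We treat the registers one at a time, each after its successor, and replace their calls by such braids at the corresponding sites. So we may assume that any excursion from the rung between $X$ and $Y$ has already been replaced by a braid.

Suppose that two strands cross at a merge on $X$ or $Y$. The joining strand passes over and ends up to the north, so the other strand does not leave the circle first. Hence the interval of the joining strand lies properly inside a translate of the interval of the other. In view of the budget, at these crossings a call passes over a drive, and a shorter call passes over a longer one. No call crosses itself there.

Next consider the braid on the rung. Two calls of different lengths continue together along $Y$ until the shorter leaves, to the right. The shorter is therefore on the right after the braid. Since the braid is positive, the shorter passes over if they cross. Two calls of equal length have the same port and lap number. If they cross in the braid, the overstrand entered on the left, and so it has the smaller label by D3.

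The diagram in the subannulus $1.75\le\rho\le3.5$ is thus layered. On top are the southbound parts of the call entries. Then come the calls, ordered by length and then by label. At the bottom are the drives, with their exits.

Place each call in its own horizontal level. There it is an embedded arc crossing the subannulus with total winding zero, so it can be straightened within that level, rel endpoints. The straightened calls of one port cross pairwise at most once, with the smaller label passing over. By D3 they form a positive permutation braid. Strands with equal labels have the same order at both ends, and do not cross.

The strands of this port now follow a thin hairpin: out from the site, around the turn, and back. The hairpin passes over everything that it meets. Retract it to the site, carrying the braid along. All these moves preserve the horizontal framing. □

An arc is *trivial with twist $\tau$* if its ribbon is isotopic in $N$, rel ends, to a strip along the unspliced root edge with $\tau$ half twists.

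**Lemma 3.2** *Let $\alpha$ be a balanced arc within budget. Suppose that its reduced diagram has no crossing at any merge, and that the braid at each gate reverses the order of the strands. Then $\alpha$ is trivial with twist $-t$, where $t$ is its total number of passages through gates.*

*Proof:* Each gate braid is a positive half twist of the strands. It cancels the negative half twist that follows, leaving one negative half twist in the ribbon of each strand.

In a register without children, the drives now cross $0.5\le\rho\le2.25$ as disjoint arcs of winding zero, lying over the southbound part of the exit. Straighten them and retract the resulting hairpin. Repeat, treating each parent after its children. □

**Proposition 3.3** *If $n$ is a solution of the circuit, then $\Gamma$ has a trivial arc with twist $-t(n)$.*

*Proof:* Let $\Gamma_0$ be the diagram with only the splices S1, omitting the call ports, the circles $Y$ and the rungs leading to them. Take the balanced arc of $\Gamma_0$ in which every drive in register $i$ has $n_i$ laps.

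When two of its strands meet at a merge, the one already on the circle leaves first. Indeed, the two drives have equal length, and they stay together through any child. Hence there is no crossing at any merge.

This arc makes $P_i$ drives in $i$, so it passes the position of a gate $(i,\delta;j,\epsilon)$ exactly $P_i(n_i-\delta)$ times. The number of labels at that gate allowed by (2) is $(n_j-\epsilon)Q_j$. By (1) we can give these strands distinct allowed labels, increasing from left to right. Inserting the corresponding calls specifies a balanced arc $\alpha$ of $\Gamma$ within budget.

Any two drive strands of $\alpha$ on an edge of $\Gamma_0$ have the same order as before. To see this, follow them forward. Either they part at a split of $\Gamma_0$ before reaching a gate, and D1 applies, or they reach a gate together, and D3 applies.

So the drives still do not cross at merges. Moreover each gate, including its half twist, preserves the order of the strands. Its braid therefore reverses that order, and Lemma 3.2 applies. □

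The converse needs only linking numbers.

**Proposition 3.4** *Let $\mathcal A$ be an unlinked family, and let $n_i$ be the least number of laps of any of its drives in register $i$. Then $n$ is a solution. If the circuit is tight, then all arcs of $\mathcal A$ have the same itinerary, and they are trivial with twist $-t(n)$.*

*Proof:* By S1 every balanced arc makes a drive in every register, so $n$ is defined.

*Step 1: the family is within budget.* Consider a drive and a call in one lifted annulus, with intervals $I_d$ and $I_c$. They can cross in three ways:

- at a merge on $X$, with sign $-1$, exactly when one interval contains the other;
- where the call entry passes over $X$, with sign $+1$, exactly when the west end of $I_c$ lies in $I_d$;
- where the drive exit passes under $X$, with sign $-1$, exactly when the east end of $I_d$ lies in $I_c$.

The sum is $-2$ if $I_d\subset I_c$, and $0$ in every other position.

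If the budget fails, choose $g$ so that a drive of $\tilde{\mathcal A}$ and a call of $g\tilde{\mathcal A}$ lie in one lifted annulus, with $I_d\subset I_c$. Orient the bands from site to port. By Lemma 2.3, every piece visited by a lifted family is reached from its root by an oriented path in the tree.

Our annulus is reached from the two roots through different ports. So $g\ne1$, and any further piece visited by both families would be reached from this annulus through a band used by both. There is no such band, since drives use sites on $R$ and calls use sites on a rung. Thus $\lambda(g)$ is a sum over pairs consisting of a drive and a call in this annulus. It is negative, a contradiction.

*Step 2: labels are distinct.* Pass to the reduced diagram, and fix $g\ne1$. The contributions to $\lambda(g)$ are as follows.

- Crossings at merges on $R$ and $X$ are negative.
- A drive exit passes under another drive on $X$ exactly when it does so on $R$, since that drive covers the same interval on both. The two signs cancel.
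- Two strands at the same lifted gate contribute $-1$ in the half twist and at most $+1$ in the braid. Their total is $-1$ if their labels agree.

Since $\lambda(g)=0$, none of the negative contributions occurs. Two strands of $\tilde{\mathcal A}$ at different lifts of one gate are brought together by some $g\ne1$. They therefore have different labels. In particular, by Lemma 2.3, no arc repeats a label at a gate.

*Step 3: counting.* Each arc makes at least $P_i$ drives in $i$, so it passes a gate $(i,\delta;j,\epsilon)$ at least $P_i(n_i-\delta)$ times. By Step 1 at most $(n_j-\epsilon)Q_j$ labels are available. Step 2 now gives (1).

Suppose that the circuit is tight. Then these estimates are equalities. The gates with $\delta=0$ show that every drive in $i$ has exactly $n_i$ laps. Also, each arc uses every available label at every gate. By Step 2, two arcs use a given label at the same lift of that gate. Hence all the arcs have one itinerary.

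The arcs lie in one ribbon, so each is unlinked on its own. Any two strands of one arc on a common edge are brought together by some $g\neq1$. Step 2 therefore shows that the reduced diagram of this arc has no crossings at merges, and that every pair of strands crosses in each gate braid. Apply Lemma 3.2. □

## 4 Embedding in the Three-sphere

A closed orbit may run from start to finish many times, along arcs which need not be balanced. We now embed $N$ so that every orbit which is not a satellite of $J$ contains an unlinked arc.

Let $W\subset S^3$ be a tubular neighborhood of the figure-eight knot, and let $E_W$ be its exterior. Let $E$ be a copy of the exterior of $J$, lying in a ball inside $W$. Put $M=W\setminus\operatorname{int}E$.

The manifold $M$ is the connected sum of the solid tori $W$ and $S^3\setminus\operatorname{int}E$. So $\pi_1(M)$ is free on two generators $w$ and $v$, represented by longitudes of $\partial W$ and $\partial E$. A knot disjoint from $E$ is a satellite of $J$ whenever $\partial E$ is incompressible in its complement.

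In this section $N$ may be any handlebody with a distinguished disc $D\subset\partial N$ containing $\sigma$. For a diagram we take $D$ to be a small neighborhood of $\sigma\times[-1,1]$. Embed $N$ in $M$ so that:

**E1** $N\cap\partial M=D\subset\partial W$, and $\pi_1(N)$ injects into the commutator subgroup of $\pi_1(M)$.

To do this, thicken a wedge of loops representing $[w,v],[w^2,v],\dots$, which are part of a free basis of the commutator subgroup.

Next choose a properly embedded curve $e\subset E_W$ joining the endpoints of $\sigma$, such that:

**E2** $e\cup\sigma$ is unknotted in $S^3$, and the exterior of $e$ in $E_W$ has incompressible boundary.

To find $e$, take a small unknot $O\subset E_W$. By Theorem 1.4, join $D$ to a tubular neighborhood of $O$ by a tunnel whose exterior has incompressible boundary. Let $e$ run along the tunnel, around $O$, and back parallel to itself. Its exterior is that of $O$ together with the tunnel, and $e\cup\sigma$ is isotopic to $O$. This choice is made once and for all.

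Let $K$ be a knot in $N$, or a knot consisting of $k\ge1$ coherently oriented parallel copies of $e$, joined by $k$ arcs in $N$. In the first case put $k=0$.

**Lemma 4.1** *The surface $\partial W\setminus K$ is incompressible in $E_W\setminus K$.*

*Proof:* For $k=0$ this holds because $W$ is knotted. Otherwise let $U$ be a tube about $e$ containing $K\cap E_W$. Let $A$ be its frontier annulus, and let $Z$ be the closure of $E_W\setminus U$.

Suppose that $\Delta$ is a compressing disc, with $\partial\Delta$ in minimal position relative to $\partial A$ in $\partial W\setminus K$. The core of $A$ links $K$ exactly $k$ times. So the circles of $\Delta\cap A$ are inessential in $A$, and we may remove them.

If $\Delta$ still meets $A$, take an outermost subdisc, bounded by $a\subset A$ and $b\subset\partial\Delta$. If it lies in $U\setminus K$, which is the product of a punctured disc and an interval, then projection to one end homotopes $b$ into $\partial A$. If it lies in $Z$, then $a\cup b$ bounds a disc in $\partial Z$ by E2. In that case $a$ is inessential in $A$, and again $b$ is homotopic into $\partial A$, within $\partial W\cap Z$. Both cases contradict minimal position.

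So $\Delta$ lies in $U\setminus K$ or in $Z$. The ends of the product are incompressible. In $Z$, the curve $\partial\Delta$ bounds a disc of $\partial Z$, and this disc cannot contain the nonseparating annulus $A$. Thus $\partial\Delta$ is inessential in $\partial W\setminus K$, a contradiction. □

**Proposition 4.2** *Suppose that $K$ is not a satellite of $J$. If $k=0$, then $K$ is null-homotopic in $N$. If $k\ge1$, then one of the arcs of $K\cap N$ is balanced and unlinked.*

*Proof:* The surface $\partial E\cup(\partial W\setminus K)$ is compressible in $S^3\setminus K$. So it has a compressing disc $\Delta$ whose interior misses it. By Lemma 4.1 and the nontriviality of $J$, this disc lies in $M$.

Assume first that $k\ge1$. We find a submanifold $C\subset M$, an arc $\alpha$ of $K\cap N$, and a path $\beta\subset\partial W$ such that $\alpha\cup\beta$ is a loop in $C$.

- If $\partial\Delta\subset\partial E$, then a neighborhood of $E\cup\Delta$ is a ball missing $K$. Let $C$ be its complement in $W$, let $\alpha$ be any of the arcs, and let $\beta=\sigma$. Here $\pi_1(C)$ is generated by $w$.
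- If $\partial\Delta\subset\partial W$, then some component $B$ of $W$ cut along $\Delta$ is a ball containing an arc $\alpha$. This is clear if $\Delta$ is a meridian disc. Otherwise $\partial\Delta$ bounds a disc in $\partial W$, and that disc must meet $K$. The surface $B\cap\partial W$ is connected, so we can choose $\beta$ in it. Let $C=B\setminus\operatorname{int}E$. Its fundamental group is trivial, or is generated by a loop homologous to $v$.

In both cases $\pi_1(C)$ injects into $H_1(M)$. The same is true of the image $\langle w\rangle$ of $\pi_1(\partial W)$.

By E1 the loop $\alpha\cup\sigma$ is null-homologous. In the second case $\alpha\cup\beta$ is homologous to a multiple of $v$, and $\beta\cup\sigma$ to a multiple of $w$, so both multiples vanish. Thus in either case $\alpha\cup\beta$ is null-homotopic in $C$, and $\beta\cup\sigma$ is null-homotopic in $M$. By E1, $\alpha$ is balanced.

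Let $1\ne g\in\pi_1(N)$, and work in the universal cover of $M$. Since $g$ lies in the commutator subgroup, it preserves no component of the preimage of $C$ or of $\partial W$.

A lift of $\alpha\cup\beta$ and its $g$-translate bound chains in disjoint components of the preimage of $C$. So their linking number is zero. Replacing $\beta$ by $\sigma$ changes each of these loops by a cycle in a boundary component which the other loop misses. This does not alter the linking number. Finally, linking numbers in a lift of $N$ agree with those in the whole cover. So $\alpha$ is unlinked.

If $k=0$, the same construction gives $K\subset C$. As $K$ is null-homologous, it is null-homotopic in $M$, and hence in $N$. □

## 5 From a Diophantine Equation to a Universal Template

*Proof of the Main Theorem:* Apply Lemma 2.2 to $p=0$, and let $\Gamma$ be the diagram of the resulting circuit. Let $\bar\Gamma$ be its mirror image, on a second copy of $\Sigma$. Concatenate $\Gamma$, $\bar\Gamma$ and $\Lambda_{-2}$ by gluing their rectangles end to end. This gives a branched surface $\mathcal S$ in a handlebody $N$.

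Since $\pi_1(N)$ is the free product of the groups of the parts, no closed directed path in $\mathcal S$ is null-homotopic. A balanced unlinked arc of $\mathcal S$ restricts to a balanced unlinked arc of $\Gamma$. Indeed, for $1\ne g\in\pi_1(\Sigma)$, the remaining parts of the two lifts lie beyond different lifts of the root, and cannot cross.

*Reduction to one branch line.* Let $I_1,\dots,I_r$ be the branch lines of $\mathcal S$. Add 1-handles $s_1,\dots,s_r$ to $N$, away from $D$, obtaining $N^+$. By an isotopy of $\mathcal S$, drag each $I_a$ over the handle $s_a$, and then line up all the $I_a$ as disjoint subintervals of one segment $I$.

Widen every incoming strip so that it covers the whole of $I$, stacking those that ended on $I_1$ above those that ended on $I_2$, and so on. The result $\mathcal S^+$ has one branch line and contains the isotoped copy of $\mathcal S$.

An itinerary of $\mathcal S^+$ may *jump*, by arriving along a strip that ended on $I_a$ and leaving from $I_b$ with $b\ne a$. Orbits without jumps lie in $\mathcal S$. In
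$$\pi_1(N^+)=\pi_1(N)*\langle s_1,\dots,s_r\rangle ,$$
a jump contributes $s_as_b^{-1}$ with $a\ne b$. A stretch between consecutive jumps contributes $s_b^{-1}gs_c$, where $g\in\pi_1(N)$ is the class of a directed path from $I_b$ to $I_c$. If $b=c$, then $g\ne1$. So no letter $s_a$ cancels. It follows that no closed orbit in $\mathcal S^+$ is null-homotopic, and that every balanced arc of $\mathcal S^+$ lies in $\mathcal S$.

*The template.* Embed $N^+$ as in E1, and join the finish to the start by a strip along $e$. The straight edge across the three rectangles is parallel to $\sigma$, so its union with $e$ is unknotted. Choose the twisting along $e$ so that the corresponding annulus is untwisted. This defines $\mathcal T$, and every step of the construction is effective.

*Suppose that $p$ has a zero.* By Proposition 3.3, $\Gamma$ has a trivial arc with some twist $-t$. Its mirror image in $\bar\Gamma$ has twist $t$. The orbits which always take these two itineraries, and choose freely between the branches of $\Lambda_{-2}$, form a subtemplate isotopic to $\mathcal L(0,-2)$. By Theorem 1.2, $\mathcal T$ is universal.

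*Suppose that some closed orbit is not a satellite of $J$.* By Proposition 4.2 it cannot stay in $N^+$, and it contains a balanced unlinked arc. This arc lies in $\mathcal S$, so it yields a balanced unlinked arc of $\Gamma$. By Proposition 3.4 the circuit has a solution. Hence $p$ has a zero. □

*Proof of the Corollary:* The bridge number of a satellite of $J$ is at least that of $J$ [15]. Given $L$, choose a nontrivial $J$ of larger bridge number than some component of $L$. Then each of the three properties of $\mathcal T$ is equivalent to the solvability of $p$. Apply Theorem 1.3. □

**Remark 5.1** Since unknottedness of a given orbit is decidable, no computable function of a template bounds the length of its shortest unknotted orbit, when one exists.

**Remark 5.2** The templates born in the Shil'nikov bifurcation have a single branch line [9, §2.3], which is why we have insisted on that form. We make no claim about the narrower class of pleated systems in [9].

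## 6 A Template with a Nonrecursive Set of Knots

For odd $m$, let $K_m$ be the $(2,m)$-cable of the right-handed trefoil. These knots are distinct. Up to isotopy, the only incompressible nonperipheral torus in the exterior of $K_m$ is its companion torus.

**Theorem 6.1** *There is a template $\mathcal T\subset S^3$ such that $\{m:\mathcal T\text{ carries }K_m\}$ is not recursive.*

*Proof:* Take two tight circuits whose functions $t$ and $t'$ have even values. Concatenate the diagram of the first, the mirror image of the diagram of the second, and $\Lambda_0$. Close up by a strip running back through the rectangles and tied in a small right-handed trefoil. Choose its twisting so that its union with the straight strip has framing zero. Embed the handlebody as in E1, with $J$ the figure-eight knot.

We claim that the resulting template carries $K_m$ if and only if
$$m=1+t'(n')-t(n) \tag{3}$$
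for some solutions $n$ and $n'$ of the two circuits.

Given solutions, Proposition 3.3 provides a ribbon which closes up to a trefoil with $t'(n')-t(n)$ half twists. The orbit that follows it twice, using each branch of $\Lambda_0$ once, is $K_m$.

Conversely, let $K$ be an orbit of type $K_m$. It is not a satellite of the figure-eight knot, so by Proposition 4.2 and Lemma 2.3 it uses the closing strip. Let $E_0$ be the trefoil exterior obtained from a small ball around the tied portion by removing a tube about the strip. All strands in the tube are coherent, so $\partial E_0$ is incompressible in $S^3\setminus K$. It is therefore the companion torus, and $K$ consists of exactly two arcs $\alpha_1,\alpha_2$, joined along the closing strip.

The tori $\partial E$ and $\partial E_W$ are compressible in $S^3\setminus K$. Hence one of them has a compressing disc whose interior misses all three tori. This disc enlarges $E$ or $E_W$ to a ball missing $K$ and the other two knot exteriors. Repeat the argument for the remaining torus, pushing the new disc off the first ball. Joining the two balls by a tube and taking the complement, we find a ball in $M$ containing $K\cup E_0$.

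Write $\pi_1(M\setminus\operatorname{int}E_0)=\pi_1(M)*\langle u\rangle$, where $u$ is a longitude of $\partial E_0$. The class $[\alpha_1]u[\alpha_2]u$ of $K$ is then conjugate to a power of $u$. So both arcs are balanced. Since $K$ lies in a ball, they form an unlinked family. Proposition 3.4, applied to each of the two circuits, shows that the arcs agree outside $\Lambda_0$ and follow a trivial ribbon with twist $t'(n')-t(n)$. They must use different branches of $\Lambda_0$, and (3) follows.

It remains to choose the circuits. Let $S$ be a recursively enumerable set which is not recursive. By Theorem 1.3 there is a polynomial $p$ such that $p(a,x)=0$ is solvable exactly when $\lfloor\log_2a\rfloor\in S$. Add an equation $h=q(a,x)$, where $q$ is an injective polynomial dominating each variable. For example, one can iterate $(y,z)\mapsto(y+z)^2+y$.

In the circuit given by Lemma 2.2, a solution is determined by $h$, and the sum of the left sides of (1) is $O(h^c)$ for some integer $c\ge1$. Add registers for $h^2,\dots,h^{c+4}$, using the multiplication in that lemma, and then list every gate twice. Take this as the second circuit. On its solutions,
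$$t'=F(h)+O(h^c),$$
where $F$ is a polynomial of degree $c+4$. Let the first circuit be the same with two more gates expressing $a\le a$, so that $t=t'+2a$.

If $n=n'$, then (3) reads $m=1-2a$. If $n\ne n'$, let $H$ be the larger of the two values of $h$. These values are distinct, so $|m|\ge H^3$ once $H$ is large. Hence the pairs with $n\ne n'$ contribute only $O(T^{2/3})$ values of $m$ with $|m|\le T$.

For all sufficiently large $k$, it follows that $k\in S$ if and only if $\mathcal T$ carries $K_{1-2a}$ for every $a$ with $2^k\le a<2^{k+1}$. An algorithm recognising the knots $K_m$ carried by $\mathcal T$ would therefore decide membership in $S$. □

## References

[1] D. Bayer and P. Diaconis, Trailing the dovetail shuffle to its lair, *Ann. Appl. Probab.* 2 (1992).

[2] J. Birman and R. F. Williams, Knotted periodic orbits in dynamical systems II: knot holders for fibered knots, *Contemp. Math.* 20 (1983).

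[3] P. Collins, Universal trellises, CWI Report MAS-E0609 (2006).

[4] T. de Paiva and A. He, Link spectra of Lorenz-like templates and the horseshoe, arXiv:2611.19467.

[5] J. Etnyre and R. Ghrist, Contact topology and hydrodynamics III: knotted flowlines, arXiv:math-ph/9906021.

[6] R. Ghrist, Branched two-manifolds supporting all links, *Topology* 36 (1997).

[7] R. Ghrist, P. Holmes and M. Sullivan, *Knots and Links in Three-Dimensional Flows*, Lecture Notes in Math. 1654, Springer, 1997.

[8] R. Ghrist and E. Kin, Flowlines transverse to fibred knots and links, arXiv:math/0301250.

[9] R. Ghrist and T. Young, From Morse-Smale to all knots and links, arXiv:math/9708208.

[10] S. Kojima and M. Yamasaki, Some new invariants of links, *Invent. Math.* 54 (1979).

[11] M. Lohrey and B. Steinberg, The submonoid and rational subset membership problems for graph groups, *J. Algebra* 320 (2008).

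[12] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[13] R. Myers, Excellent 1-manifolds in compact 3-manifolds, *Topology Appl.* 49 (1993).

[14] J. Robinson, Definability and decision problems in arithmetic, *J. Symbolic Logic* 14 (1949).

[15] H. Schubert, Über eine numerische Knoteninvariante, *Math. Z.* 61 (1954).

[16] M. Sullivan, Knots on a positive template have a bounded number of prime factors, *Algebr. Geom. Topol.* 5 (2005).

**AMS Subject Classification:** 37C27, 37D20, 57K10, 03D35.
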